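\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\K}{\mathbf{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lchi}{\cL_{\chi^+,\omega}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Max}{\mathrm{Max}_\chi}
\newcommand{\LS}{\mathrm{LS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{openqs}[theorem]{Open Questions}

\title{The Spectrum Problem for Amalgamation and Joint Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

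\begin{document}

\begin{abstract}
In \cite{BS} Boney and Souldatos found an Abstract Elementary Class (AEC) in which joint embedding both holds and fails cofinally below the first measurable cardinal. They asked whether amalgamation can do the same, and which other patterns are possible.

In this paper we classify the patterns. For AECs presented in $\Lchi$ we prove that
\begin{enumerate}
\item amalgamation, disjoint amalgamation and joint embedding have exactly the same possible spectra;
\item below the first weakly inaccessible cardinal with the tree property, these spectra are exactly the $\Pi^1_2$-definable classes of cardinals; and
\item under GCH the classification continues up to the first measurable, and the only further restriction comes from weakly compact cardinals.
\end{enumerate}
Moreover, every amalgamation spectrum is the spectrum of a universal class with joint embedding and no maximal models. The same methods classify, in ZFC, the cardinalities of maximal models.

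In particular, an $\cL_{\omega_1,\omega}$-sentence can fail amalgamation on an arbitrary set of $\aleph_n$'s and nowhere else. On the other hand, amalgamation or joint embedding in one cardinal transfers down to every weakly compact cardinal above the L\"owenheim--Skolem number.
\end{abstract}

\maketitle

\section{Background}

Much of the work on amalgamation in large cardinalities goes back to a conjecture of Grossberg \cite[Conjecture 9.3]{Gr}.

\begin{conjecture}
To each $\chi$ there corresponds a cardinal $\mu$ such that, for AECs with L\"owenheim--Skolem number $\chi$, amalgamation in $\mu$ implies amalgamation in all larger cardinals.
\end{conjecture}

This concerns one feature of the class of cardinals in which amalgamation holds. For model existence a single Hanf number says nearly everything, since that property is closed downward. Amalgamation and joint embedding can be lost and regained, so for them one has to ask which classes of cardinals occur at all.

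Throughout the paper $\chi$ is an infinite cardinal and vocabularies have size at most $\chi$. An AEC $\K$ is assumed to have $\LS(\K)\le\chi$ and arbitrarily large models. Classes of cardinals consist of cardinals $\ge\chi$, and ``weakly compact'' means weakly compact and greater than $\chi$.

\begin{definition}
$\K$ satisfies AP$(\lambda)$ if any $M_0\prec_{\K}M_1,M_2$, all of size $\lambda$, can be amalgamated. It satisfies DAP$(\lambda)$ if this can be done disjointly. It satisfies JEP$(\lambda)$ if any two models of size $\lambda$ have $\K$-embeddings into a common model.

If $P$ is one of these properties, the \emph{$P$-spectrum} of $\K$ is the class of $\lambda$ for which $P(\lambda)$ holds. Its complement is denoted $\Fail_P(\K)$.
\end{definition}

Several particular spectra are known. Kolesnikov and Lambie-Hanson \cite{KLH} showed that the first failure of amalgamation can be arbitrarily high below $\beth_{\chi^+}$. Baldwin, Koerwien and Laskowski \cite{BKL} gave complete sentences for which amalgamation holds, fails, and holds once more before the models run out. They asked whether the spectrum on the $\aleph_n$ must be an interval \cite[Question 4.0.2]{BKL}. Sinapova and Souldatos \cite{SS} obtained further amalgamation spectra from Kurepa trees. Joint embedding spectra were studied in \cite{BKS}.

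Higher up, Baldwin and Boney \cite{BB} proved that either property, if it holds cofinally below a strongly compact cardinal, holds from there on. Baldwin and Shelah \cite{BSh} constructed maximal models cofinally below the first measurable. Starting from one of their examples, Boney and Souldatos \cite{BS} made joint embedding alternate cofinally below the first measurable. In their class amalgamation eventually fails everywhere. They left open whether amalgamation can alternate in this way. They also asked whether joint embedding can fail on a final segment below the first measurable, or the first supercompact, and yet hold above it \cite[Open Questions 1.4]{BS}.

There is one evident restriction on a spectrum. Failure in $\lambda$ says that \emph{there is} a configuration of size $\lambda$ such that \emph{every} structure of size $\lambda$ fails to complete it.

\begin{definition}
A class $G$ of cardinals is $\Sigma^1_2$ if there is a second-order sentence $\exists\vec X\,\forall\vec Y\,\psi$ that holds in a set of size $\lambda\ge\chi$ exactly when $\lambda\in G$. Here $\vec X$ and $\vec Y$ are lists of at most $\chi$ relation and function symbols, and $\psi\in\Lchi$. Complements of $\Sigma^1_2$ classes are $\Pi^1_2$.

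A class is \emph{admissible} if it has the form $G$ or $G\cup[\min H,\infty)$, where $G$ and $H\neq\emptyset$ are $\Sigma^1_2$ classes with no weakly compact members.
\end{definition}

Let $m(\chi)$ be the first measurable cardinal above $\chi$. Let $w(\chi)$ be the first weakly inaccessible cardinal above $\chi$ with the tree property. Either is $\infty$ if there is no such cardinal.

We state the main result for \emph{$\chi$-presented} AECs (Definition \ref{pres}). These include the models of an $\Lchi$-sentence, ordered by elementary substructure for a fragment of size at most $\chi$. Every AEC is $\chi$-presented once $\chi\ge 2^{\LS(\K)}$.

\begin{theorem}\label{main}
Let $P$ be AP, DAP or JEP. Call $F$ \emph{realizable} if $F=\Fail_P(\K)$ for some $\chi$-presented AEC $\K$.
\begin{enumerate}
\item Realizability does not depend on $P$. Every realizable class is realized by the models of a universal $\Lchi$-sentence, ordered by substructure. For AP and DAP these can be taken to have joint embedding and no maximal models.
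\item Every realizable class is $\Sigma^1_2$ and admissible. Its intersection with $[m(\chi),\infty)$ is empty or a final segment of the cardinals.
\item Every $\Sigma^1_2$ class agrees below $w(\chi)$ with a realizable class.
\item Under GCH, every admissible class agrees below $m(\chi)$ with a realizable class.
\end{enumerate}
\end{theorem}

So below $w(\chi)$, definability is the only restriction, provably in ZFC. Under GCH the classification is complete in all cardinals if there is no measurable above $\chi$, and also if $m(\chi)$ is strongly compact (Corollary \ref{complete}). The questions from \cite{BS} recalled above are answered in Corollaries \ref{powers} and \ref{down}. Corollary \ref{alephs} answers the question from \cite{BKL} for sentences that need not be complete. Theorem \ref{maxspec} solves the corresponding problem for maximal models.

The following cases are not settled here.

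\begin{openqs}\
\begin{enumerate}[(i)]
\item Without GCH, which classes are realizable between $w(\chi)$ and $m(\chi)$?
\item At which cardinals above $m(\chi)$ can a final segment of failures begin?
\item Which spectra are realized by complete sentences?
\end{enumerate}
\end{openqs}

The difficulty in realizing an amalgamation spectrum is to produce the intended failures and no others. A counterexample tends to grow into larger counterexamples, and the axioms that create it tend to create smaller ones too. Our main device is a \emph{tree of references}. Over a model that contains a reference, amalgamation always succeeds. Over a model without one, it succeeds exactly when that model passes a prescribed test.

Some ingredients come from earlier work. The local certificates of Section \ref{examples} are related to Shelah's Presentation Theorem, to its relational form in \cite{BB}, and to the coloring classes of \cite{KLH}. Relaxing the axioms on tuples that meet both sides of an amalgam is an idea from \cite{BShloc}. The maximal structure built on a power set, and the use of ultrapowers above a measurable, are from \cite{BSh,BS}. The use of compactness to shrink a counterexample follows \cite{BB}.

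Section \ref{examples} describes the two constructions, and Sections \ref{jep} and \ref{ap} compute their spectra. Section \ref{max} supplies maximal models, and Section \ref{spectra} completes the classification. For the basic theory of AECs see \cite{Ba}, and for large cardinals see \cite{Ka}.

\section{The main examples}\label{examples}

A \emph{universal class} is a class of structures closed under isomorphism, substructures and directed unions. We always order it by substructure. A structure belongs to it if and only if all its finitely generated substructures do. So the class is axiomatized by a \emph{universal sentence} of $\cL_{(2^\chi)^+,\omega}$, meaning a conjunction of universal closures of quantifier-free formulas. We call the class \emph{$\chi$-axiomatized} if such a sentence can be found in $\Lchi$.

We often build a structure from several parts named by predicates. On tuples where its value is not otherwise prescribed, a function returns its first argument and a relation fails.

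\begin{definition}\label{pres}
A \emph{presentation} of an AEC $\K$ is a universal class $\K^+$ in a larger vocabulary such that:
\begin{enumerate}[(i)]
\item if $M\subseteq N$ are in $\K^+$, then their reducts are in $\K$ and are related by $\prec_{\K}$;
\item if $M\prec_{\K}N$ and $|M|\ge\chi$, then $N$ has an expansion in $\K^+$ in which $M$ is the universe of a substructure.
\end{enumerate}
$\K$ is \emph{$\chi$-presented} if it has a $\chi$-axiomatized presentation.
\end{definition}

\begin{fact}\label{facts}\
\begin{enumerate}[(a)]
\item (Shelah; see \cite[Theorem 4.15]{Ba}) Every AEC has a presentation in a vocabulary of size $\LS(\K)$.
\item (Skolemization) The models of a sentence of $\Lchi$, ordered by elementary substructure for a fragment of size at most $\chi$ containing that sentence, have a $\chi$-axiomatized presentation.
\item (Morley, Chang; see \cite[VII.5]{Sh}) If a universal class in a vocabulary of infinite size $\nu$ has a member of size at least $\beth_{(2^\nu)^+}$, then it has arbitrarily large members.
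\end{enumerate}
\end{fact}

Both examples take the following data as input.

\begin{definition}
A \emph{test} is a pair $(\U,\V)$ of universal classes, in vocabularies $\tau\subseteq\tau^*$ respectively. It is \emph{$\chi$-axiomatized} if both classes are. A nonempty $\tau$-structure is \emph{obstructed} if it does not embed into the $\tau$-reduct of any member of $\V$. Set
\[\Ob(\U,\V)=\{|A| : A\in\U \text{ is obstructed and } |A|\ge\chi\}.\]
\end{definition}

Note that any extension of an obstructed structure is obstructed.

Fix a test for the rest of this section and for Sections \ref{jep} and \ref{ap}. We may assume that $\tau^*$ has no constants and no nullary relations: replace them by constant unary functions, and by unary relations that hold everywhere or nowhere. The empty $\tau$-structure is regarded as unobstructed.

An embedding into a member of $\V$ can be recorded by relations on finite tuples.

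\begin{definition}
A \emph{diagram} on a $\tau$-structure $A$ is a family $C$ of relations $C_\phi\subseteq A^n$, one for each atomic $\tau^*$-formula $\phi(v_1,\dots,v_n)$. It \emph{certifies} a finite nonempty $s\subseteq A$ if there are $V\in\V$ and $j:s\to V$ such that, for every such $\phi$ and every $\bar a$ from $s$,
\[C_\phi(\bar a)\iff V\models\phi(j\bar a),\]
and, if $\phi$ is a $\tau$-formula, both sides are equivalent to $A\models\phi(\bar a)$.
\end{definition}

\begin{lemma}\label{cert}
For a nonempty $\tau$-structure $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is unobstructed.
\item Some diagram certifies every finite nonempty subset of $A$.
\item Some diagram certifies a family of finite subsets of $A$ that is cofinal under inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding into a member of $\V$ defines a diagram as in (2). Conditions (2) and (3) are equivalent because nonempty subsets of a certified set are certified.

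Assume (2). For each $s$ choose witnesses $V_s$ and $j_s$, with $V_s$ generated by the range of $j_s$. If $s\subseteq s'$, then $j_s(a)\mapsto j_{s'}(a)$ preserves atomic formulas and their negations. It therefore extends uniquely to an embedding $V_s\to V_{s'}$. The direct limit of this system lies in $\V$, and the maps $j_s$ induce a $\tau$-embedding of $A$ into it.
\end{proof}

In both examples the universe is divided into a set $X$ of \emph{points} and a set $R$ of \emph{references}. Either may be empty. The prototypical model without references is simply a member of $\U$. Once a reference is present the points need no longer form a member of $\U$, but certain sets of points must be certified.

\begin{definition}
The class $\K^J$ consists of the structures satisfying the following.
\begin{enumerate}
\item[(J1)] There is an equivalence relation $\sim$ on $X$, and each class carries a $\tau$-structure.
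\item[(J2)] For $n\ge1$ there is a function $g_n$ on $X^n$. If $\bar a$ lies in one class and generates a member of $\U$, then $g_n(\bar a)=a_1$. Otherwise $g_n(\bar a)\in R$.
\item[(J3)] There are relations $C_\phi(x,\bar a)$ such that, for every $x\in R$ and every class, the diagram $C(x,\cdot)$ certifies all finite nonempty subsets of that class.
\end{enumerate}
\end{definition}

\begin{definition}
The class $\K^A$ consists of the structures satisfying the following.
\begin{enumerate}
\item[(A1)] $X$ carries a $\tau$-structure.
\item[(A2)] For $n\ge1$ there is a function $g_n$ on $X^n$. If $\bar a$ generates a member of $\U$, then $g_n(\bar a)=a_1$. Otherwise $g_n(\bar a)\in R$.
\item[(A3)] $R$ is a \emph{tree}, that is, a connected graph without cycles. There is a function $h$ on $R^2$ such that $h(x,x)=x$ and, for $x\ne y$, $h(x,y)$ is the neighbor of $x$ on the path to $y$.
\item[(A4)] Every $x\in R$ assigns a bit $x(s)\in\{0,1\}$ to every finite nonempty $s\subseteq X$. The bits are coded by relations $B_n(x,\bar a)$ that depend only on $x$ and the set enumerated by $\bar a$.
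\item[(A5)] There are relations $C_\phi(x,y,\bar a)$ such that, whenever $x,y\in R$ are adjacent and $x(s)\ne y(s)$, the diagram $C(x,y,\cdot)$ certifies $s$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{universal}
$\K^J$ and $\K^A$ are universal classes in vocabularies of size at most $\chi$, and they have arbitrarily large models. If the test is $\chi$-axiomatized, so are they.
\end{proposition}

\begin{proof}
We check that the axioms are universal. Axiom (A3) says that there are no cycles, that $h(x,x)=x$, that $h(x,y)$ is adjacent to $x$ when $x\ne y$, and that iterating $h(\cdot,y)$ from $x$ reaches $y$.

The statement that $\bar a$ generates a member of $\U$ is the conjunction of the instances of the axiom of $\U$ at terms in $\bar a$.

The statement that $C$ certifies the set enumerated by $\bar a$ is also quantifier-free. It says that $C$ assigns truth values to the atomic $\tau^*$-sentences with parameters from $\bar a$ in a well-defined way, that these values respect the equality axioms and agree with the given $\tau$-structure, and that the resulting term structure satisfies each instance of the axiom of $\V$.

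There are at most $\chi$ terms, so these formulas lie in $\Lchi$ if the test is $\chi$-axiomatized. The remaining axioms are plainly universal. Taking $X=\emptyset$ gives models of every size.
\end{proof}

\begin{observation}\label{noref}
By (J2) and (A2), a nonempty model of either class with $R=\emptyset$ is a member of $\U$, trivially expanded. Conversely, every member of $\U$ has exactly one such expansion. We identify the two.
\end{observation}

\section{The Joint Embedding Property}\label{jep}

In $\K^J$, joint embedding is decided by whether a model can be extended to contain a reference.

\begin{lemma}\label{jlemma}
Suppose that all $\sim$-classes of $M_1,M_2\in\K^J$ are unobstructed. Then $M_1$ and $M_2$ embed into a common model that contains a new reference.
\end{lemma}

\begin{proof}
Take the disjoint union of $M_1$ and $M_2$, and add a reference $x^*$. Set $g_n(\bar a)=x^*$ for tuples of points that meet both models. For a reference $x$ and a class that do not come from the same $M_i$, use Lemma \ref{cert} to choose $C(x,\cdot)$ on that class. Axioms (J1)--(J3) hold, and nothing has changed on $M_1$ or $M_2$.
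\end{proof}

\begin{theorem}\label{jthm}
$\Fail_{\mathrm{JEP}}(\K^J)=\Ob(\U,\V)$. The maximal models of $\K^J$ are the obstructed maximal members of $\U$.
\end{theorem}

\begin{proof}
If a model has a reference, all its classes are unobstructed, by (J3) and Lemma \ref{cert}. So by Observation \ref{noref}, a model with an obstructed class is itself an obstructed member of $\U$, and none of its extensions has a reference.

If $\lambda\notin\Ob(\U,\V)$, then Lemma \ref{jlemma} applies to any two models of size $\lambda$. If $A\in\U$ is obstructed and has size $\lambda$, then $A$ cannot be jointly embedded with the model that has $\lambda$ references and no points.

By Lemma \ref{jlemma}, a model whose classes are unobstructed is not maximal. The extensions in $\K^J$ of an obstructed $A\in\U$ are just its extensions in $\U$. This gives the last statement.
\end{proof}

\section{Amalgamation}\label{ap}

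We turn to $\K^A$. The first lemma shows that the only possible obstacle to amalgamation is an obstructed base without references.

\begin{lemma}\label{alemma}
Let $M_0\subseteq M_1,M_2$ be in $\K^A$, with $M_1\cap M_2=M_0$. Suppose that $M_0$ has a reference, or that $M_0$ has no references and is unobstructed. Then $M_1$ and $M_2$ can be disjointly amalgamated over $M_0$.
\end{lemma}

\begin{proof}
Write $X_i$ and $R_i$ for the points and references of $M_i$. A model without references can be extended by a single reference with arbitrary bits. So we may assume that $R_1$ and $R_2$ are nonempty. We define the amalgam on $M_1\cup M_2$.

\emph{The points.} Let $X=X_1\cup X_2$. Call a tuple or finite set \emph{mixed} if it lies in neither $X_1$ nor $X_2$. On mixed tuples, the functions of $\tau$ return their first argument and the relations of $\tau$ fail. Define $g_n$ on mixed tuples as (A2) requires, using any reference when one is needed.

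\emph{The tree.} Let $R=R_1\cup R_2$. If $R_0\neq\emptyset$, then $R_0$ is a subtree of $R_1$ and of $R_2$, because it is closed under $h$. So the union of the two graphs is a tree. If $R_0=\emptyset$, choose $y_1\in R_1$ and $y_2\in R_2$, and add the edge $y_1y_2$. In both cases $R_1$ and $R_2$ are subtrees of $R$. Hence the function $h$ determined by $R$ extends those of $M_1$ and $M_2$.

For $x\in R$ let $\pi_i(x)$ be the vertex of $R_i$ nearest to $x$. Since $R$ is a tree,
\begin{equation}\tag{$*$}
\pi_i(x)=\pi_i(y)\quad\text{for every edge $xy$ not contained in $R_i$.}
\end{equation}

\emph{The bits.} Let $x\in R$, and let $s\subseteq X$ be finite and nonempty.
\begin{itemize}
\item If $s\subseteq X_0$, then $x(s)$ is already defined in $M_1$ or $M_2$. If it is defined in both, the values agree.
\item If $s\subseteq X_i$ and $s\not\subseteq X_0$, where $i\in\{1,2\}$, let $x(s)$ be the bit $\pi_i(x)(s)$ of $M_i$.
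\item If $s$ is mixed, let $x(s)=0$.
\end{itemize}
This extends the bits of $M_1$ and $M_2$.

\emph{The diagrams.} Keep the relations $C_\phi$ of $M_1$ and $M_2$. If the edge $y_1y_2$ was added, then $X_0$ is unobstructed. By Lemma \ref{cert} we can then let $C(y_1,y_2,\cdot)$ and $C(y_2,y_1,\cdot)$ be a diagram certifying all finite nonempty subsets of $X_0$.

It remains to check (A5). Suppose that $xy$ is an edge and $x(s)\neq y(s)$. Then $s$ is not mixed. If $s\subseteq X_i$ and $s\not\subseteq X_0$, then by $(*)$ the edge lies in $R_i$, and (A5) in $M_i$ certifies $s$. If $s\subseteq X_0$, then either the edge lies in some $R_i$ and (A5) in $M_i$ applies, or it is the added edge, which certifies $s$ by construction.
\end{proof}

The converse depends on the fact that any two references are joined by a finite path.

\begin{lemma}\label{afail}
Let $A\in\U$ be obstructed. Let $M_1$ extend $A$ by one reference whose bits are all $0$, and let $M_2$ extend $A$ by one reference whose bits are all $1$. Then $M_1$ and $M_2$ cannot be amalgamated over $A$.
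\end{lemma}

\begin{proof}
In an amalgam, let $z_0,\dots,z_k$ be the path between the images of the two references. For $i<k$ let $Z_i$ be the family of finite nonempty $s\subseteq A$ with $z_i(s)\ne z_{i+1}(s)$. Since $z_0(s)=0$ and $z_k(s)=1$, every such $s$ lies in some $Z_i$.

Some $Z_i$ is cofinal. Otherwise choose for each $i<k$ a finite nonempty $s_i\subseteq A$ contained in no member of $Z_i$; then $\bigcup_i s_i$ lies in none of the families. By (A5), the diagram $C(z_i,z_{i+1},\cdot)$ certifies every member of $Z_i$. So $A$ is unobstructed by Lemma \ref{cert}, a contradiction.
\end{proof}

\begin{theorem}\label{athm}
$\Fail_{\mathrm{AP}}(\K^A)=\Fail_{\mathrm{DAP}}(\K^A)=\Ob(\U,\V)$. Moreover, $\K^A$ has joint embedding and no maximal models.
\end{theorem}

\begin{proof}
If $\lambda\notin\Ob(\U,\V)$, then by Observation \ref{noref} every base of size $\lambda$ satisfies the hypothesis of Lemma \ref{alemma}. So DAP$(\lambda)$ holds. If $\lambda\in\Ob(\U,\V)$, then AP$(\lambda)$ fails by Lemma \ref{afail}.

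Lemma \ref{alemma} with $M_0=\emptyset$ shows that any two models embed disjointly into a third. This gives joint embedding, and shows that no model is maximal.
\end{proof}

We now pass in the other direction, from an arbitrary AEC to a test.

\begin{lemma}\label{totest}
Let $\K$ be an AEC and let $P$ be AP, DAP or JEP. There is a test with $\Ob(\U,\V)=\Fail_P(\K)$. If $\K$ is $\chi$-presented, the test is $\chi$-axiomatized.
\end{lemma}

\begin{proof}
Fix a presentation $\K^+$, $\chi$-axiomatized if possible. We first treat AP.

A member of $\U$ is the union of two named sets $M_1$ and $M_2$. Each carries a member of $\K^+$, in its own copy of the vocabulary. The set $M_0=M_1\cap M_2$ contains a named constant and is a substructure of both, and the two reducts to the vocabulary of $\K$ agree on it. We also include bijections $M_0\to M_1$ and $M_0\to M_2$, with their inverses.

This is a universal class. By Definition \ref{pres}(i), each member determines a span $M_0\prec_{\K}M_1,M_2$ of models of equal size. By Definition \ref{pres}(ii), every such span of size at least $\chi$ arises in this way, up to isomorphism.

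A member of $\V$ consists of a member of $\U$ and a further set $N$. This set carries two members of $\K^+$ with the same reduct to the vocabulary of $\K$. There are also maps $f_i:M_i\to N$, for $i=1,2$, that embed the reducts and agree on $M_0$. We require the range of $f_i$ to be a substructure of the $i$th member of $\K^+$ on $N$. After naming the two ranges and adding the inverse maps, $\V$ is a universal class.

If a span of size at least $\chi$ has an amalgam, then by (ii) any corresponding member of $\U$ is unobstructed. Conversely, suppose a member of $\U$ embeds into a member of $\V$. By (i) its models are strong submodels of those in the larger span, so the maps $f_i$ restrict to an amalgam. Thus $\Ob(\U,\V)=\Fail_{\mathrm{AP}}(\K)$.

For DAP, require also that the ranges of $f_1$ and $f_2$ meet only in the image of $M_0$. For JEP, omit $M_0$, and let $M_1$ and $M_2$ be disjoint, each with a constant, with a bijection between them.
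\end{proof}

Combining Proposition \ref{universal}, Theorems \ref{jthm} and \ref{athm}, and Lemma \ref{totest}, we obtain the following.

\begin{theorem}\label{same}
Let $P$ be AP, DAP or JEP. The classes $\Fail_P(\K)$, as $\K$ ranges over AECs, are exactly the classes $\Ob(\U,\V)$, as $(\U,\V)$ ranges over tests. The same is true for $\chi$-presented AECs and $\chi$-axiomatized tests.
\end{theorem}

In particular, any Hanf number that is defined from these spectra has the same value for the three properties.

\section{Maximal models}\label{max}

Being unobstructed means that \emph{some extension} has a suitable expansion. For a maximal structure this reduces to a second-order statement about the structure itself. So we need maximal structures in as many cardinalities as possible.

\begin{definition}
Consider structures with a predicate $S$ whose elements are named by distinct constants $c_i$, $i<\chi$. An \emph{$S$-extension} is an elementary extension with the same interpretation of $S$. A structure is \emph{$S$-maximal} if it has no proper $S$-extension. Let $\Max$ be the class of cardinalities of $S$-maximal structures.
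\end{definition}

Fix a vocabulary $\sigma$ containing $S$, the $c_i$, and $\chi$ further symbols of each kind and arity. After renaming symbols and interpreting the unused ones trivially, any $S$-maximal structure is an $S$-maximal $\sigma$-structure.

\begin{lemma}\label{R}
There is a $\chi$-axiomatized universal class $\R$ whose members have size at least $\chi$, and which has a maximal member in every cardinal in $\Max$.
\end{lemma}

\begin{proof}
Let $\R$ be the Skolemization, as in Fact \ref{facts}(b), of the class of $\sigma$-structures in which $S$ consists of the distinct constants $c_i$. An extension in $\R$ is an $S$-extension of the reducts. So any expansion in $\R$ of an $S$-maximal structure is maximal.
\end{proof}

\begin{lemma}\label{closure}\
\begin{enumerate}[(a)]
\item $\chi\in\Max$.
\item If $\lambda\in\Max$, then $\lambda^+\in\Max$.
\item Suppose $\lambda$ is a limit of members of $\Max$. If $\lambda$ is singular, or there is a $\lambda$-Aronszajn tree, then $\lambda\in\Max$.
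\item If $\chi\le\kappa<m(\chi)$, then $2^\kappa\in\Max$.
\item No weakly compact cardinal, and no cardinal $\ge m(\chi)$, is in $\Max$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be the whole universe.

(b) Take $(\lambda^+,<)$, with an $S$-maximal structure on the named subset $\lambda$, and a function $f$ such that $f(\alpha,\cdot)$ maps $\lambda$ onto $\alpha+1$. An $S$-extension adds nothing to the subset $\lambda$. So its proper initial segments have size at most $\lambda$, and it has size $\lambda^+$. Unions of chains of $S$-extensions are $S$-extensions, so there is no strictly increasing such chain of length $\lambda^{++}$. Hence some $S$-extension is $S$-maximal.

(c) Let $\delta=\operatorname{cf}\lambda$. Choose $S$-maximal $\sigma$-structures $A_i$, $i<\delta$, whose sizes are less than $\lambda$ and cofinal in it. Combine them into one structure with the ordered index set $\delta$, identifying their copies of $S$ and giving each symbol an extra argument for the index. An $S$-extension adds nothing to any $A_i$, so if it is proper it has a new index.

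If $\lambda$ is singular, arrange that $|A_0|\ge\delta$, and include an injection of the index set into $A_0$. Then there can be no new index.

Suppose instead that $\lambda$ is regular and $T$ is a $\lambda$-Aronszajn tree. Include $T$ and its level function. Choose $A_i$ large enough to include injections of $i$, and of the $i$th level of $T$, into $A_i$. An $S$-extension then adds no index below an old one and no node on an old level. So a new index lies above all the old ones, and the predecessors of a node on that level give a cofinal branch of $T$. This is impossible.

(d) Take the structure with parts $\kappa$, ${}^\kappa S$ and $S$, together with the evaluation map. Its size is $2^\kappa$. Suppose an $S$-extension has a new element $d$ in the first part. Writing $1_Y$ for the characteristic function of $Y$, with values $c_0$ and $c_1$, the family
\[\{Y\subseteq\kappa: 1_Y(d)=c_1\}\]
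is a nonprincipal ultrafilter. It contains one piece of every partition of $\kappa$ into $\chi$ pieces, because $f(d)\in S$ for every $f\in{}^\kappa S$. So it is $\chi^+$-complete, contrary to $\kappa<m(\chi)$. Thus the first part does not grow, and by extensionality neither does the second.

(e) Let $A$ have weakly compact size $\kappa$. Consider its elementary diagram, the sentence saying that $S$ consists of the $c_i$, and the sentences $d\neq a$ for $a\in A$. Any fewer than $\kappa$ of these can be satisfied in $A$, so all of them can be satisfied. If $|A|\ge m(\chi)$, take an ultrapower by a nonprincipal $m(\chi)$-complete ultrafilter on $m(\chi)$.
\end{proof}

\begin{corollary}\label{whichmax}
$\Max$ contains every cardinal in $[\chi,w(\chi))$. Under GCH, $\Max$ consists of the cardinals in $[\chi,m(\chi))$ that are not weakly compact.
\end{corollary}

\begin{proof}
By (a)--(c), the first cardinal above $\chi$ that is not in $\Max$ is a regular limit cardinal with the tree property.

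Assume GCH. By (d), every successor cardinal in $(\chi,m(\chi))$ is in $\Max$. A regular limit cardinal is inaccessible, so it carries an Aronszajn tree unless it is weakly compact. Now apply (a), (c) and (e).
\end{proof}

\begin{lemma}\label{realize}
For every $\Sigma^1_2$ class $G$ there is a $\chi$-axiomatized test, in which all members of $\U$ have size at least $\chi$, such that
\[G\cap\Max\ \subseteq\ \Ob(\U,\V)\ \subseteq\ G.\]
Moreover, every cardinal in $G\cap\Max$ is the size of an obstructed maximal member of $\U$.
\end{lemma}

\begin{proof}
Let $\exists\vec X\,\forall\vec Y\,\psi$ define $G$. Let $\U$ consist of all expansions of members of $\R$ by the symbols $\vec X$. Let $\V$ be the Skolemization of the class of expansions of members of $\U$ by $\vec Y$ that satisfy $\neg\psi$.

An obstructed $A\in\U$ has no expansion in $\V$. So $A\models\forall\vec Y\,\psi$, and $|A|\in G$.

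Conversely, let $\lambda\in G\cap\Max$. Take a maximal member of $\R$ of size $\lambda$, and expand it to some $A\in\U$ satisfying $\forall\vec Y\,\psi$. Then $A$ is maximal in $\U$. An embedding of $A$ into a member of $\V$ would therefore be onto, and would give an expansion of $A$ satisfying $\neg\psi$. So $A$ is obstructed.
\end{proof}

This already settles the spectrum problem for maximal models.

\begin{theorem}\label{maxspec}
A class $G$ is the class of cardinalities $\ge\chi$ of the maximal models of some $\chi$-presented AEC if and only if $G$ is $\Sigma^1_2$ and $G\subseteq\Max$.
\end{theorem}

\begin{proof}
Given such a $G$, form $\K^J$ from the test of Lemma \ref{realize} and apply Theorem \ref{jthm}.

Conversely, let $\K^+$ be a $\chi$-axiomatized presentation of $\K$. If a model of size at least $\chi$ has a proper strong extension, it has one of the same size. So $\K$ has a maximal model of size $\lambda$ exactly when some member of $\K^+$ of size $\lambda$ has the following property: its reduct is not isomorphic to the reduct of a proper substructure of any member of $\K^+$ on the same set. This is a $\Sigma^1_2$ condition.

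Now let $M$ be maximal, of size at least $\chi$. Expand $M$ to a member of $\K^+$, and name $\chi$ of its elements to form $S$. Write the axiom of $\K^+$ without infinite conjunctions, using negation, and add a predicate for each subformula. For each infinite disjunction add a function into $S$ that selects a true disjunct whenever there is one. By induction on subformulas, the predicates keep their meaning in every $S$-extension. So every $S$-extension lies in $\K^+$ and yields a strong extension of $M$. Hence the expanded structure is $S$-maximal.
\end{proof}

\section{The spectra}\label{spectra}

We first determine the restrictions that large cardinals place on a test.

\begin{lemma}\label{tails}
Let $(\U,\V)$ be any test, and let $F=\Ob(\U,\V)$.
\begin{enumerate}[(a)]
\item Suppose $A_0\subseteq A\in\U$, where $A_0$ is obstructed and has size $\nu\ge\chi$. If $|A|\ge\beth_{(2^\nu)^+}$, then $[\nu,\infty)\subseteq F$.
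\item If $\kappa\in F$ is weakly compact, then there are $A_0\subseteq A$ as in (a) with $\nu<\kappa=|A|$.
\item If $\lambda\in F$ and $\lambda\ge m(\chi)$, then $[\lambda,\infty)\subseteq F$.
\item If $\kappa>\chi$ is strongly compact and $F$ has a member $\ge\kappa$, then $[\nu,\infty)\subseteq F$ for some $\nu<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With the elements of $A_0$ named, its extensions in $\U$ form a universal class in a vocabulary of size $\nu$. By Fact \ref{facts}(c) this class has arbitrarily large members. Passing to substructures gives members of every size $\ge\nu$, and all of them are obstructed.

(b) Let $A\in\U$ be obstructed, of size $\kappa$. The quantifier-free diagram of $A$, together with the axiom of $\V$, is an unsatisfiable set of $\kappa$ sentences of $\cL_{\kappa,\omega}$. Some subset of size less than $\kappa$ is unsatisfiable. Choose $A_0\subseteq A$ containing the elements mentioned in that subset, with $\chi\le|A_0|=\nu<\kappa$. Then $A_0$ is obstructed. Since $\kappa$ is inaccessible, $\kappa>\beth_{(2^\nu)^+}$.

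(c) Since $m(\chi)>2^\chi$, the class $\U$ is closed under ultrapowers by a nonprincipal $m(\chi)$-complete ultrafilter on $m(\chi)$. Such an ultrapower properly extends any structure of size at least $m(\chi)$. By iterating and taking unions at limits, an obstructed member of size $\lambda$ has arbitrarily large extensions in $\U$. Pass to substructures as in (a).

(d) The argument for (b) applies to an obstructed $A$ of any size $\ge\kappa$. Then use (a).
\end{proof}

We use some routine facts about second-order definability. The $\Sigma^1_2$ classes are closed under finite intersections and under unions of $\chi$ classes, by using disjoint lists of symbols. The statement that a named set is smaller than the universe is universal second-order. So is the statement that a binary relation is isomorphic to some $(V_\alpha,\in)$ with $\alpha$ a limit ordinal.

It follows that ``$\lambda$ is not weakly compact'' is $\Sigma^1_2$. It says that $\lambda=\chi$, or that some $2$-coloring of pairs has no homogeneous set of full size. For uncountable $\lambda$, the condition $\lambda=\beth_\lambda$ is also $\Sigma^1_2$. It says that the universe carries a copy of some $V_\alpha$, $\alpha$ a limit, together with a bijection onto its ordinals.

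\begin{lemma}\label{necessary}
If $(\U,\V)$ is $\chi$-axiomatized, then $F=\Ob(\U,\V)$ is $\Sigma^1_2$ and admissible.
\end{lemma}

\begin{proof}
An unobstructed structure of size at most $\lambda$, where $\lambda\ge\chi$, embeds into a member of $\V$ of size at most $\lambda$. So being obstructed is a universal second-order condition over any set of size $\lambda$ containing the structure. Hence $F$ is $\Sigma^1_2$. So is the class $G$ of members of $F$ that are not weakly compact. If $F=G$ we are done.

Otherwise, let $H$ be the class of $\lambda$ such that:
\begin{itemize}
\item $\lambda=\beth_\lambda$, and $\lambda$ is not weakly compact; and
\item some member of $\U$ of size $\lambda$ has an obstructed substructure of a size $\nu$ with $\chi\le\nu<\lambda$.
\end{itemize}
This class is $\Sigma^1_2$. If $\lambda\in H$, then $\lambda>\beth_{(2^\nu)^+}$, so $[\lambda,\infty)\subseteq F$ by Lemma \ref{tails}(a).

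Let $\kappa\in F$ be weakly compact, and take $A_0\subseteq A$ and $\nu$ from Lemma \ref{tails}(b). The first beth fixed point $\lambda>\nu$ has cofinality $\omega$ and lies below $\kappa$. A substructure of $A$ of size $\lambda$ containing $A_0$ shows that $\lambda\in H$. Thus $H$ is nonempty, and $\min H$ lies below every weakly compact member of $F$. Therefore $F=G\cup[\min H,\infty)$.
\end{proof}

\begin{lemma}\label{sufficient}\
\begin{enumerate}[(a)]
\item The classes $\Ob(\U,\V)$ of $\chi$-axiomatized tests are closed under finite unions.
\item If $H$ is $\Sigma^1_2$ and $\theta=\min H\in\Max$, then $[\theta,\infty)$ is such a class.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use disjoint vocabularies for the two tests, and a nullary relation indicating which test a structure belongs to. The symbols of the other test are interpreted trivially, with all its constants equal to one extra element.

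(b) Take the test for $H$ from Lemma \ref{realize}. Its obstructed members all have size at least $\theta$, and one has size $\theta$. Replace each of its two classes by the class of disjoint unions of one of its members with a pure set. Such a union is obstructed exactly when its first part is. So the new test has obstructed members in exactly the sizes $\ge\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{same}, the realizable classes are the classes $\Ob(\U,\V)$ of $\chi$-axiomatized tests. Part (1) follows from this, Proposition \ref{universal}, and Theorems \ref{jthm} and \ref{athm}.

Part (2) is Lemma \ref{necessary} together with Lemma \ref{tails}(c). Part (3) follows from Lemma \ref{realize} and Corollary \ref{whichmax}.

For (4), let $G$ and $H$ be $\Sigma^1_2$ classes without weakly compact members. By Corollary \ref{whichmax}, all their members below $m(\chi)$ lie in $\Max$. So Lemma \ref{realize} gives a realizable class that agrees with $G$ below $m(\chi)$. If $\min H\ge m(\chi)$, nothing more is needed. If $\min H<m(\chi)$, add $[\min H,\infty)$ by Lemma \ref{sufficient}.
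\end{proof}

\begin{corollary}\label{complete}
Assume GCH.
\begin{enumerate}[(a)]
\item If there is no measurable above $\chi$, the realizable classes are exactly the admissible classes.
\item If $\mu=m(\chi)$ is strongly compact, the realizable classes are exactly the classes $G\cap\mu$ and $G\cup[\min H,\infty)$. Here $G$ and $H$ are $\Sigma^1_2$ classes without weakly compact members, and $\min H<\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem \ref{main}(2) and (4).

For (b), recall that $\mu$ is a limit of weakly compact cardinals. By Lemma \ref{tails}(a), (b) and (d), a realizable class contains $[\mu,\infty)$ if it has a weakly compact member below $\mu$, and is disjoint from $[\mu,\infty)$ otherwise. So it is determined by its part below $\mu$, and Theorem \ref{main}(2) and (4) describe those parts.
\end{proof}

We finish with the questions raised in \cite{BKL} and \cite{BS}. The remaining results are theorems of ZFC, and in each of them $P$ is any of AP, DAP and JEP.

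\begin{corollary}\label{alephs}
For every countable $I\subseteq\omega_1$ there is a universal $\cL_{\omega_1,\omega}$-sentence, with models in all infinite cardinalities, for which $P$ fails exactly in the cardinals $\aleph_\beta$ with $\beta\in I$. For AP and DAP its models can be taken to have joint embedding and no maximal models.
\end{corollary}

\begin{proof}
Let $\chi=\aleph_0$. For $\beta<\omega_1$, the universe has size $\aleph_\beta$ exactly when it is the last term of a continuous increasing sequence $\langle A_\gamma:\gamma\le\beta\rangle$ with these properties:
\begin{itemize}
\item $A_0$ is countably infinite;
\item $A_{\gamma+1}$ carries a linear order whose proper initial segments inject into $A_\gamma$; and
\item $A_{\gamma+1}$ does not inject into $A_\gamma$.
\end{itemize}
So $G=\{\aleph_\beta:\beta\in I\}$ is $\Sigma^1_2$. It is contained in $\Max$ by Corollary \ref{whichmax}. Apply Lemma \ref{realize} and Theorems \ref{jthm} and \ref{athm}.
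\end{proof}

\begin{corollary}\label{powers}
There is a universal $\Lchi$-sentence for which $P$ fails exactly in the cardinals $2^\kappa$ with $\chi\le\kappa<m(\chi)$. In particular, amalgamation can both hold and fail cofinally below the first measurable, and hold everywhere above it.
\end{corollary}

\begin{proof}
The class $G=\{2^\kappa:\kappa\ge\chi\}$ is $\Sigma^1_2$. It says that some relation codes every subset of a named set of size at least $\chi$ by exactly one element of the universe, and that every element is a code. By Lemmas \ref{closure}(d) and \ref{realize}, there is a realizable $F\subseteq G$ that agrees with $G$ below $m(\chi)$. Since $G$ contains no final segment of the cardinals, Lemma \ref{tails}(c) shows that $F$ has no member $\ge m(\chi)$. Finally, strong limit cardinals are not in $G$, and they are cofinal in $m(\chi)$.
\end{proof}

\begin{corollary}\label{down}
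Let $\K$ be any AEC. If $\K$ satisfies $P(\lambda)$, then it satisfies $P(\kappa)$ for every weakly compact $\kappa$ with $\LS(\K)<\kappa\le\lambda$.
\end{corollary}

\begin{proof}
Take $\chi=\LS(\K)$. By Lemma \ref{totest} and Lemma \ref{tails}(a) and (b), a failure in $\kappa$ implies a failure in every larger cardinal.
\end{proof}

Measurable and supercompact cardinals are limits of weakly compact cardinals. So if $\kappa>\LS(\K)$ is measurable or supercompact, and $\K$ has joint embedding in even one cardinal $\ge\kappa$, then it has joint embedding cofinally below $\kappa$. Both parts of \cite[Open Questions 1.4]{BS} therefore have a negative answer.

\end{document}
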